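# Vortex charge versus tunneling geometry in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stability rule for vortex solitons of the continuous cubic Schrödinger equation in lattices with $N$-fold rotational symmetry. In every such lattice with a nondegenerate off-axis maximum, at any depth, ring vortices of index $m$ and near-critical power are linearly stable exactly when $N/4\le m<N/2$. The borderline value $m=N/4$ is stabilized by tunneling between second neighbors. For Bessel lattices of order $n$ this gives $n/2\le m\le n-1$. It corrects the accepted numerical rule and removes its exception at $n=2$. In deep Bessel lattices the same charges are also stable near the linear cutoff.

---

A transverse modulation of the refractive index can hold together a vortex beam that would break up in a uniform focusing medium. Such lattice vortices were predicted in waveguide arrays [1] and observed in photorefractive crystals [2]. Their charge is constrained by the rotational symmetry of the structure [3]. For azimuthally modulated lattices of order $n$, Kartashov, Ferrando, Egorov and Torner [4] formulated the charge rule $0<m\le n-1$. From computations in Bessel lattices with $n\le20$ they also inferred that stability requires $m>n/2$, except when $n=2$. The preference for high charges has since been seen numerically in other ring-shaped structures [5,6].

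Analytical explanations of this rule rest on discrete models. In a nearest-neighbor ring, a phase step above $\pi/2$ is stable, and a smaller step is unstable except at low power [6–8]. At the step $\pi/2$, which is $m=n/2$, the leading-order criterion gives no answer. Higher orders have been worked out for contours of the discrete square lattice [8], but they depend on which couplings the model retains. In the continuum, rigorous results cover single spots [9] and real states in double wells [10]. We know of no proof of the stability rule for the continuous equation, and of no analysis of its borderline case.

This Letter supplies both. We reduce stability to the sign of a second difference of linear eigenvalues, and determine that sign from tunneling distances between lattice maxima. No tight-binding approximation is assumed. The resulting rule holds for all symmetry orders, and it shows that the condition $m>n/2$ is not necessary.

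We use the model of Ref. [4],

$$
i\partial_\xi q=-\tfrac12\Delta q-|q|^2q-pR(x)q,\qquad x\in\mathbb R^2, \tag{1}
$$

with depth $p>0$ and a smooth, bounded, real profile $R$. After a rescaling of $x$, the Bessel lattice is $R=J_n^2(r)\cos^2 n\phi$. A soliton $q(x)e^{ib\xi}$ has power $U=\|q\|^2$, where $\|\cdot\|$ is the $L^2$ norm, and satisfies

$$
Hq=0,\qquad H=-\tfrac12\Delta+b-pR-|q|^2 .
$$

The Townes power $U_T\approx5.85$ is the best constant in

$$
U_T\int v^4\le\|\nabla v\|^2\|v\|^2. \tag{2}
$$

A perturbation and its conjugate, treated as independent components of $z=(z_1,z_2)$, obey

$$
i\partial_\xi z=\sigma\mathcal Lz,\qquad \mathcal L=\operatorname{diag}(H,H)-B^*B,\qquad Bz=\bar qz_1+qz_2, \tag{3}
$$

with $\sigma=\operatorname{diag}(1,-1)$. We call $q$ *stable* if every $H^1$ solution of (3) stays bounded modulo the phase mode $(q,-\bar q)$. We call it *unstable* if some solution grows exponentially.

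Let $R$ be invariant under the rotation $T$ by $\theta=2\pi/N$, $N\ge3$. Assume it has a nondegenerate local maximum $R_*=R(x_0)$ at a point $x_0\ne0$ on the ray $\phi=0$. The *sites* are $x_j=T^jx_0$. For $l$ modulo $N$, let $X_l$ be the space of $L^2$ functions with $f(Tx)=e^{il\theta}f(x)$. A *ring vortex* of index $m$, $0<m<N/2$, is a soliton in $X_m$ made of one spot at each site, as constructed below. Our results are the following.

**(A)** *For every such lattice and every $p>0$, ring vortices of all indices exist at all powers $U<NU_T$ close enough to $NU_T$. They are stable if*

$$
N/4\le m<N/2, \tag{4}
$$

*and unstable otherwise.*

**(B)** *Assume also that $R$ is even in $\phi$, that $R_*>0$, and that $\sup R<R_*$ outside every neighborhood of the sites. Put $I=(0,NU_T)$ if the Hessian $R''(x_0)$ is a multiple of the identity. Otherwise put $I=(0,U_0]\cup[NU_T-U_0,NU_T)$, where $U_0>0$ depends only on $R$. Let $S_*$ be the distance between neighboring sites in the metric $2(R_*-R)|dx|^2$. Given $\epsilon>0$, for all large $p$ ring vortices exist at every $U\in I$. Those with $m>N/4$ are stable. Those with $m<N/4$ are stable if $U\le e^{-(S_*+\epsilon)\sqrt p}$ and unstable if $U\ge e^{-(S_*-\epsilon)\sqrt p}$.*

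**(C)** *Both statements apply, with $N=2n$, to the inner ring of the Bessel lattice of any order $n\ge2$. For even $n$ and large $p$, the vortex with $m=n/2$ is stable at every $U\in I$ as well.*

Whenever $R$ is even in $\phi$, these solitons vanish only at the origin and have charge exactly $m$ there. They are therefore individual symmetric vortices in the sense of Ref. [4]. For Bessel lattices the rule (4) reads

$$
n/2\le m\le n-1. \tag{5}
$$

| Lattice order | Allowed charges | Stabilizable according to [4] | Stable by Eq. (5) |
|---|---|---|---|
| $n=2$ | 1 | 1 (exception) | 1 |
| $n=3$ | 1, 2 | 2 | 2 |
| $n=4$ | 1, 2, 3 | 3 | **2**, 3 |
| $n=5$ | 1, …, 4 | 3, 4 | 3, 4 |
| $n=6$ | 1, …, 5 | 4, 5 | **3**, 4, 5 |

*Table I. Stable charges in Bessel lattices. Ref. [4] lists the bold entries as unstable.*

To prove (A)–(C), take any sequence of parameters with $p$ fixed and $U\to NU_T$, or with $p\to\infty$ and $U\in I$. It suffices to establish the conclusions eventually along a subsequence, so we pass to subsequences freely. The letters $c,C$ denote positive constants that do not vary along the sequence.

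We begin with a single spot. Fix a small $\varrho$ such that the discs of radius $3\varrho$ about the sites are disjoint. Interpolating between $R$ and its quadratic Taylor polynomial gives a function $\tilde R$ that equals $R$ for $|x-x_0|<3\varrho$ and has $c\le-\tilde R''\le C$ everywhere. Set

$$
g=U/N,\quad \gamma=1-g/U_T,\quad h=(\gamma/p)^{1/4},\quad V(y)=h^{-2}[R_*-\tilde R(x_0+hy)].
$$

Then $h\to0$, $c\le V''\le C$, and $V$ has its minimum $0$ at the origin. Let $v>0$ minimize

$$
\int\tfrac12|\nabla v|^2+\gamma Vv^2-\tfrac g2v^4,\qquad\|v\|=1 .
$$

If $R$ is even in $\phi$, we keep this symmetry in $\tilde R$ and minimize among even functions.

By (2) and compact embedding a minimizer exists. A Townes trial function shows that the minimum is at most $C\gamma$, and (2) then gives $\|\nabla v\|+\|yv\|\le C$. The minimizer solves

$$
(-\tfrac12\Delta+\nu+\gamma V-gv^2)v=0,\qquad|\nu|\le C.
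$$

Local elliptic estimates show that $v\le C$ and that $v\to0$ at infinity, uniformly along the sequence. The property of the spot that we need is

$$
\langle\chi,\ell\chi\rangle\ge c\gamma\|\chi\|^2\quad\text{for }\chi\perp v,\qquad \ell=-\tfrac12\Delta+\nu+\gamma V-3gv^2. \tag{6}
$$

We verify it in three ranges of power.

For small $g$, note that $v$ is the ground state of $\ell+2gv^2$. The first gap of $-\frac12\Delta+\gamma V$ is bounded below, because $V$ tends to a harmonic potential. Hence $\ell\ge c-3g\|v\|_\infty^2$ on $v^\perp$, which gives (6) for $g\le g_0$.

For small $\gamma$ we are in the concentration regime of Refs. [9]. We use two classical facts [11]. The positive optimizers of (2) are translated and dilated Townes profiles. At such a profile, the form of the linearized operator is nonnegative on $v^\perp$, and its null space there is

$$
Z=\operatorname{span}(\partial_1v,\partial_2v,\Lambda v),\qquad\Lambda v=v+y\cdot\nabla v.
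$$

As $\gamma\to0$, the bounds above make $v$ converge to an optimizer and $\nu$ to a positive number. The decay of $v$ is then uniformly exponential, and the convergence holds in $L^\infty$ and in polynomially weighted $H^1$. Define $Z$ from the actual $v$; it is orthogonal to $v$. Since $\gamma V\ge0$, we get $\ell\ge c$ on the orthogonal complement of $v$ and $Z$.

For $\chi=a\cdot\nabla v+\beta\Lambda v\in Z$, differentiation of the equation gives

$$
\ell\chi=-2\beta\nu v-\gamma\,[a\cdot\nabla V+\beta(2V+y\cdot\nabla V)]\,v. \tag{7}
$$

Using $2v\chi=\operatorname{div}[(a+\beta y)v^2]$ and the force balance $\int v^2\nabla V=0$, we find

$$
\langle\chi,\ell\chi\rangle=\frac\gamma2\int v^2\left[(a+\beta y)\cdot V''(a+\beta y)+3\beta^2y\cdot\nabla V\right]\ge c\gamma\|\chi\|^2 .
$$

By (7), the coupling of $Z$ to the rest of $v^\perp$ is $O(\gamma)$, so it lowers this bound only by $O(\gamma^2)$. Thus (6) holds, and $\nu\ge c$, for $\gamma\le\gamma_0$. Here $\gamma_0$ depends only on the bounds for $V''$.

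For intermediate $g$ we assume an isotropic Hessian. By compactness it suffices to prove strict positivity in (6) for the limit $V\propto|y|^2$. This radial fact is not new (see [12], whose nodal counting we use), but the proof is short.

By rearrangement $v$ is radial and decreasing, and by minimality $\ell\ge0$ on $v^\perp$. In particular, $\ell$ has only one negative eigenvalue. The function $-v'$ is a strict supersolution in the first angular harmonic, so $\ell>0$ on all nonradial harmonics. A null direction would therefore be a radial $\chi\perp v$ with $\ell\chi=\mu v$. Pairing with $\Lambda v$ and using (7) gives $\chi\perp|y|^2v$, so $\chi$ changes sign at least twice.

Sturm's theorem now excludes $\mu=0$. Any kernel element of $\ell$ is orthogonal to $v$, since otherwise it could be combined with $v$ into a negative direction in $v^\perp$. So $\ell$ is invertible, and we may take $\mu=1$.

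Let $Y$ be the Green function of $\ell$ with pole at $0$. It is positive near $0$. It has at most one radial zero, since two zeros would give a two-dimensional space on which the form of $\ell$ vanishes. From $\ell v=-2gv^3$ we get $\int Yv^3<0$, so there is exactly one zero $r_1$. Then

$$
v(r_1)^2\chi(0)=v(r_1)^2\int Yv\le\int Yv^3<0 .
$$

Hence $\chi$ is negative on two separate nodal intervals. Its restrictions to them give two negative directions of $\ell$, a contradiction. This completes the proof of (6).

In the original variables, put

$$
Q(x)=h^{-1}v\big((x-x_0)/h\big),\qquad b_0=pR_*+\nu h^{-2},\qquad\lambda=\sqrt{2b_0}.
$$

In all cases $\lambda^2$ is comparable to $p+h^{-2}$, so $\lambda\to\infty$. We may assume $p/b_0\to\kappa$, where $\kappa=0$ in (A) and $0\le\kappa\le1/R_*$ in (B). The function

$$
w=1-\kappa R
$$

has a positive lower bound outside any neighborhood of the sites. Moreover $gQ^2\le C\lambda^2$ everywhere, and $gQ^2=o(\lambda^2)$ away from $x_0$. Since $\gamma h^{-2}=ph^2$, inequality (6) becomes

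$$
L_-\ge L_+\ge c\lambda^{-2}\quad\text{on }Q^\perp, \tag{8}
$$

where $L_-=-\frac12\Delta+b_0-p\tilde R-gQ^2$ and $L_+=L_--2gQ^2$.

We call a quantity *negligible* if it is $O(e^{-c\lambda})$. Decay estimates come from Agmon's identity [13],

$$
\operatorname{Re}\int e^{2\Theta}\bar f\,(-\Delta+W)f=\int|\nabla(e^\Theta f)|^2+(W-|\nabla\Theta|^2)e^{2\Theta}|f|^2, \tag{9}
$$

valid for bounded Lipschitz $\Theta$. Taking $\Theta$ to be a small multiple of $\lambda$ times a cutoff shows that $Q$ is negligible in $H^1$ outside any neighborhood of $x_0$.

We now assemble the ring. Cut $Q$ off between the radii $2\varrho$ and $3\varrho$, let $Q_j$ be its rotated copy at $x_j$, and put $\Phi_l=\sum_je^{ijl\theta}Q_j\in X_l$. Let $\mathcal L^0$ be the operator in (3) formed with $\sqrt g\,\Phi_m$ and $b_0$. We claim that

$$
\mathcal L^0\ge c\lambda^{-2}\quad\text{on pairs whose components are orthogonal to all }Q_j. \tag{10}
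$$

If the constrained infimum is below $1$, it lies below the essential spectrum and is attained. A normalized minimizer solves an eigenvalue equation whose source is a combination of the $Q_j$ with coefficients $O(\lambda^C)$. Away from the sites the potential exceeds $c\lambda^2$. By (9), the minimizer is therefore negligible in $H^1$ outside the discs of radius $\varrho$.

Cut the minimizer into $N$ pieces. On the $j$th piece, the variables $(e^{-ijm\theta}z_1\pm e^{ijm\theta}z_2)/\sqrt2$ turn $\mathcal L^0$ into a rotated copy of $L_+\oplus L_-$. The orthogonality conditions hold up to negligible errors, so (8) gives (10).

We seek $q=\sqrt g\,\psi$ with $\psi=(1+t)\Phi_m+\eta$, where $t$ is real, $\eta\in X_m\cap H^2$ and $\eta\perp\Phi_m$. Put $F=(-\frac12\Delta+b-pR-g|\psi|^2)\psi$, and impose three conditions:

$$
\|\psi\|^2=N,\qquad F\in\mathbb C\Phi_m,\qquad\operatorname{Re}\langle\Phi_m,F\rangle=0.
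$$

At $(t,\eta,b)=(0,0,b_0)$ the residual is negligible. The linearized conditions determine $t$, $\eta$ and $b$ in turn, the second by (10). Their inverse has norm $O(\lambda^C)$, and so do the second derivatives of the conditions on the unit ball. The contraction principle gives a solution with $t$, $\|\eta\|_{H^2}$ and $b-b_0$ negligible.

The remaining $F$ is an imaginary multiple of $\Phi_m$. It vanishes because $\langle\psi,F\rangle$ is real. We have thus obtained a ring vortex of power exactly $U$, with estimates that are uniform as $g\to0$.

Inequality (10) passes to $\mathcal L$, and hence to $H$. Also $\|H\Phi_l\|$ is negligible. It follows that $H$ has exactly one eigenvalue $E_l$ below $c\lambda^{-2}$ in each $X_l$. This eigenvalue is negligible, and its normalized eigenfunction $\psi_l$ is negligibly close to a multiple of $\Phi_l$. Furthermore,

$$
E_{-l}=E_l,\qquad E_m=0,\qquad q\propto\psi_m .
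$$

This determines the charge when $R$ is even in $\phi$. (Nodal properties of such dihedral ground states were studied in Ref. [14].) The contraction preserves the symmetry $q(r,-\phi)=\overline{q(r,\phi)}$. So $q$ is real on the ray $\phi=0$ and lies in $e^{i\alpha}\mathbb R$ on the ray $\phi=\theta/2$, where $\alpha=m\theta/2<\pi/2$.

In the wedge between these rays, replace the phase $\vartheta$ of $q$ by $\min\{\alpha,\operatorname{dist}(\vartheta,\pi\mathbb Z)\}$. This preserves $|q|$ and the boundary conditions and does not increase $|\nabla q|$. Extended by symmetry, the new function is again a ground state of $H$ in $X_m$, so it equals $\pm q$.

Choosing the sign, we have $j\alpha\le\arg q\le(j+1)\alpha$ in the wedge $j\theta/2\le\phi\le(j+1)\theta/2$. On the two wedges adjoining the ray $\phi=j\theta/2$, the function $\operatorname{Re}(e^{-ij\alpha}q)$ is a nontrivial nonnegative solution of $Hf=0$. By the strong maximum principle it is positive in the interior of their union. Thus $q$ vanishes only at the origin, and its phase advances by $2N\alpha=2\pi m$ around it.

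Stability will be governed by the second differences

$$
D_k=\tfrac12(E_{m+k}+E_{m-k})-E_m,\qquad k=1,\dots,N-1 .
$$

We evaluate them by the interaction-matrix method of Helffer and Sjöstrand and the path-integral bound of Simon [13]. Let $d$ be the distance in the metric $w|dx|^2$. Put $S_j=d(x_0,x_j)$ and $\tau=e^{-\lambda S_1}$. We use the inequalities

$$
S_1<S_j\quad(2\le j\le N/2), \tag{11}
$$

and, only when $m=N/4$,

$$
S_2<2S_1,\qquad S_2<S_j\quad(3\le j\le N/2). \tag{12}
$$

In (A) they are immediate, because $w=1$ and $S_j=2|x_0|\sin(\pi j/N)$. For (B) and (C) they are proved at the end.

Fix a small $\delta>0$. We write $a\lesssim a'$, or $a=\tilde O(a')$, if $|a|\le e^{C\delta\lambda}a'$ for large $\lambda$, with $C$ independent of $\delta$. Let $\mathcal O_j$ be the disc of radius $\delta$ about $x_j$. Let $W_j=K\lambda^2\mathbf 1_{\mathcal O_j}$, where the constant $K$ satisfies $K\lambda^2\ge|q|^2+\lambda^2$.

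Let $f_0>0$ be the normalized ground state of $H+\sum_{j\ne0}W_j$, and let $f_j$ be its rotated copies. Its eigenvalue $E_*$ lies between $\min E_l$ and the Rayleigh quotient of $Q_0$, so it is negligible. We have $\Delta f_0=\lambda^2w_\lambda f_0$, where $|w_\lambda|\le C$. Outside the discs $w_\lambda\to w$ uniformly, and in the discs with $j\neq 0$ we have $w_\lambda\ge w+1$.

Harnack's inequality and the gradient estimate at scale $1/\lambda$ give $|\nabla\log f_0|\le C\lambda$. Identity (9), with truncations of $\Theta=(1-\delta)\lambda d(x,x_0)$, then gives

$$
\|e^\Theta f_0\|+\|e^\Theta f_0\|_\infty\lesssim1. \tag{13}
$$

Identity (9) also shows that $f_0$ is negligible outside $\mathcal O_0$. The gradient bound therefore gives $f_0\gtrsim1$ on $\mathcal O_0$.

For a lower bound at $x_j$, join $x_j$ to $x_0$ by a path of length at most $S_j+C\delta$ that meets each disc of radius $2\delta$ about a site in at most one straight segment. Choose a continuous positive majorant $\bar w$ of the $w_\lambda$, bounded by $C$ in these discs and arbitrarily close to $w$ outside them. The $\bar w$-length of the path is still at most $S_j+C\delta$. Traverse it with speed $\sqrt{\bar w}$, in a time $t_*$. The Feynman–Kac formula reads

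$$
f_0(x_j)=\mathbb E\Big[e^{-\frac\lambda2\int_0^{t_*}w_\lambda(\mathsf X_t)\,dt}f_0(\mathsf X_{t_*})\Big],
$$

where $\mathsf X_t-x_j$ is $\lambda^{-1/2}$ times a Brownian motion. By Schilder's theorem, $\mathsf X$ stays in any fixed tube about the path with probability at least $\exp[-\frac\lambda2\int|\dot x|^2dt-o(\lambda)]$. Hence $f_0\gtrsim e^{-\lambda S_j}$ at $x_j$, and by the gradient bound throughout $\mathcal O_j$. Together with (13) and the triangle inequality, this gives for $j\ne0$

$$
e^{-\lambda S_j}\lesssim t_j:=\langle f_0,W_0f_j\rangle\lesssim e^{-\lambda S_j},\qquad\|f_0f_j\|_{L^1}+\|f_0f_j\|\lesssim\tau. \tag{14}
$$

All the couplings $t_j$ are positive.

Put $F_l=N^{-1/2}\sum_je^{ijl\theta}f_j$. Since $(H-E_*)f_j=-\sum_{i\ne j}W_if_j$, we have $\|(H-E_*)F_l\|\lesssim\tau$. Also $\|F_l\|=1+\tilde O(\tau)$. By the spectral gap, we may choose phases so that

$$
\|\psi_l-F_l\|\lesssim\tau,\qquad\psi_{-l}=\bar\psi_l,\qquad q=\sqrt U\psi_m, \tag{15}
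$$

and $E_l-E_*=\langle F_l,(H-E_*)F_l\rangle+\tilde O(\tau^2)$. The terms $\langle f_0,W_if_j\rangle$ with $i\ne0,j$ are $\tilde O(\tau^2)$. Therefore $E_l=E_*-\sum_{j\ne0}t_j\cos jl\theta+\tilde O(\tau^2)$, and

$$
D_k=\sum_{j=1}^{N-1}t_j\cos(jm\theta)\,(1-\cos jk\theta)+\tilde O(\tau^2). \tag{16}
$$

If $m\ne N/4$, the terms $j=\pm1$ dominate for small $\delta$, by (11). Since $D_k$ does not depend on $\delta$,

$$
\operatorname{sign}D_k=\operatorname{sign}\cos m\theta,\qquad|D_k|=e^{-\lambda S_1+o(\lambda)}. \tag{17}
$$

If $m=N/4$, the odd terms vanish. By (12), the terms $j=\pm2$ then dominate both the other terms and the error, unless $k=N/2$. In that last case $E_{m\pm k}=E_{-m}=E_m$ exactly. Thus

$$
D_k<0\quad(k\ne N/2),\qquad D_{N/2}=0\qquad\text{when }m=N/4. \tag{18}
$$

We turn to the linearized equation. It splits into the invariant blocks $X_{k+m}\oplus X_{k-m}$. In each block let $P$ be the orthogonal projection onto the plane spanned by $e_+=(\psi_{k+m},0)$ and $e_-=(0,\psi_{k-m})$. Put $P^\perp=1-P$ and $e_{1,2}=(e_+\pm e_-)/\sqrt2$. The projection commutes with $\sigma$, and (10) gives $\mathcal L\ge c\lambda^{-2}$ on the range of $P^\perp$.

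For $k=0$, the vector $e_2$ is the phase mode and $\mathcal Le_2=0$. Both $\langle e_1,z\rangle$ and $\langle z,\mathcal Lz\rangle$ are conserved, and together they bound $P^\perp z$ in $H^1$. This block is always stable.

For $k\neq0$, put $\Omega_0=\frac12(E_{k+m}-E_{k-m})$ and $A=\mathcal L-\Omega_0\sigma$. Replacing $\mathcal L$ by $A$ changes the flow only by the factor $e^{i\Omega_0\xi}$, and the form of $A$ is conserved. On the plane,

$$
PAP=D_k-PB^*BP. \tag{19}
$$

For complex $|\omega|\le\omega_*=c\lambda^{-2}$, with $c$ small, the restriction of $A-\omega\sigma$ to the range of $P^\perp$ has an analytic inverse $\mathcal R(\omega)$ of norm $O(\lambda^2)$. This inverse is positive for real $\omega$. Eliminating $P^\perp z$ from $Az=\omega\sigma z$ leaves the $2\times2$ matrix

$$
M(\omega)=D_k-\omega\sigma-G(\omega),\qquad G=PB^*\,[1+B\mathcal R(\omega)B^*]\,BP .
$$

This is a Krein matrix, and we shall read signatures from the slopes of its eigenvalues as in Refs. [15].

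By (14) and (15), both $Be_+$ and $Be_-$ equal $\sqrt U\,[N^{-1}\sum_je^{ijk\theta}f_j^2+\tilde O(\tau)]$ in $L^2$. The leading terms cancel in $Be_2$. In the basis $e_1,e_2$ we therefore have

$$
cU\le\Gamma:=G_{11}(0)\le U\lambda^C,\qquad G_{11}(\omega)=\Gamma\,[1+O(\lambda^C|\omega|)],
$$

$$
G_{12},G_{21}=\tilde O(U\tau),\qquad G_{22}=\tilde O(U\tau^2),
$$

and

$$
\det M=(D_k-G_{11})(D_k-G_{22})-(\omega+G_{12})(\omega+G_{21}). \tag{20}
$$

Suppose first that $m\ge N/4$. Then (19) is negative definite. By (17) and (18), the only case to check is $m=N/4$, $k=N/2$. There $Be_+\propto\bar q^2$ and $Be_-\propto q^2$. If these were linearly dependent, $q$ would have a constant phase $\vartheta$ on some open set. The solution $\operatorname{Im}(e^{-i\vartheta}q)$ of $Hf=0$ would then vanish identically by unique continuation, contradicting $q(Tx)=iq(x)$.

Hence $M(0)<0$, and $A$ is invertible with exactly two negative eigenvalues. By (20), $\det M+\omega^2$ is negligible for $|\omega|\le\omega_*$. Rouché's theorem gives exactly two zeros of $\det M$ in this disc. On the real axis the determinant is real, positive at $0$ and negative at $\pm\omega_*$. So the zeros are real and simple, with $\omega_-<0<\omega_+$.

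Between the zeros $M$ is negative definite. Its larger eigenvalue therefore has positive slope at $\omega_+$ and negative slope at $\omega_-$. For real $\omega$,

$$
\langle e,M(\omega)e\rangle=\min_{Pz=e}\langle z,(A-\omega\sigma)z\rangle .
$$

These slopes thus equal $-\langle z_\pm,\sigma z_\pm\rangle$, where $Az_\pm=\omega_\pm\sigma z_\pm$ and $\|Pz_\pm\|=1$. Consequently

$$
\langle z_\pm,Az_\pm\rangle=\omega_\pm\langle z_\pm,\sigma z_\pm\rangle<0 .
$$

The two modes are $A$-orthogonal because their frequencies differ. They span an invariant plane on which $A$ is negative definite, and so they exhaust its negative directions. On the invariant $A$-orthogonal complement, the conserved form of $A$ is equivalent to the squared $H^1$ norm. All solutions are bounded, which proves stability for $m\ge N/4$.

Suppose next that $m<N/4$, so that every $D_k$ is positive. If $U\le e^{-\lambda(S_1+\epsilon)}$, then $G(0)=o(D_k)$ and $M(0)>0$. The conserved form of $A$ is then positive definite, and the vortex is stable.

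If instead $U\ge e^{-\lambda(S_1-\epsilon)}$, then $D_k=o(\Gamma)$. Substituting $\omega=\sqrt{D_k\Gamma}\,\zeta$ in (20) gives

$$
\det M/(D_k\Gamma)\to-1-\zeta^2
$$

locally uniformly. By Hurwitz's theorem there is a zero near $\zeta=i$. Each of the $N-1$ blocks thus contains a growing mode, with rate

$$
\operatorname{Im}\omega=\sqrt U\,e^{-\lambda S_1/2+o(\lambda)}. \tag{21}
$$

This proves (A). When $p\to\infty$ and $U\to0$ we have $\lambda S_1\sim S_*\sqrt p$, which gives the thresholds in (B). Statements (B) and (C) now depend only on the geometric inequalities (11) and (12).

Under the assumptions of (B), $w$ vanishes at most at the sites. Shortest paths exist and are smooth geodesics away from the sites. Let $2\le j\le N/2$, and suppose that $S_j<2\min_{i\ne0}S_i$. A shortest path from $x_0$ to $x_j$ then avoids all other sites.

This path must meet the mirror line at the angle $(j-\frac12)\theta$. The first meeting is transversal, because mirror lines are geodesics. Reflecting the rest of the path gives an equally long path to $x_{j-1}$ with a corner. Hence $S_{j-1}<S_j$. This proves (11), and it shows that the first inequality in (12) implies the others.

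It remains to prove $S_2<2S_1$ for Bessel lattices of even order. Let $r_0>n$ be the position of the first maximum of $J_n$, and put $\rho=J_n/J_n(r_0)$. The successive maxima of $|J_n|$ decrease to zero [16], so the assumptions of (B) hold, and

$$
w=1-a\rho(r)^2\cos^2n\phi,\qquad a=\kappa R_*\in[0,1].
$$

Suppose that $S_2=2S_1$. Radial projection onto the disc $r\le r_0$ and folding across mirrors do not increase length. So there is a shortest path from $x_0$ to $x_1$ in the sector $r\le r_0$, $0\le\phi\le\theta$. Joined to its mirror image, it forms a shortest path from $x_{-1}$ to $x_1$ through $x_0$.

With $s=\log(r_0/r)$, the metric is $2\mathcal U\,(ds^2+d\phi^2)$, where $\mathcal U=r^2w/2$. Its geodesics can be parametrized so that

$$
\ddot s=\mathcal U_s,\qquad\ddot\phi=\mathcal U_\phi,\qquad\dot s^2+\dot\phi^2=2\mathcal U .
$$

On the circle $s=0$ we have $\mathcal U_s=-2\mathcal U$. A geodesic lying in $s\ge0$ therefore cannot touch that circle, other than at its endpoints, where $w>0$. If $a<1$, the doubled path does so at $x_0$, a contradiction.

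Let $a=1$ and $n\ge4$. By Bessel's equation, the Hessian of $\mathcal U$ at $x_0$ is $r_0^2\operatorname{diag}(r_0^2-n^2,\,n^2)$. The number $r_0^2$ is the lowest Neumann eigenvalue of the unit disc in the $n$th angular harmonic. The radial trial function $r^2$ gives

$$
r_0^2\le\tfrac32(n^2+4)<2n^2 .
$$

The well is thus softer radially than azimuthally. We also have $\mathcal U_s(0,\phi)\le0$ and $\mathcal U_\phi(s,0)=0$. Hence there are constants $0<k_1<k_2$ such that, near $x_0$, the path to $x_1$ obeys

$$
s>0,\qquad\ddot s\le k_1^2s,\qquad\phi\ge0,\qquad\ddot\phi\ge k_2^2\phi .
$$

It leaves $x_0$ at $t=-\infty$ with vanishing velocity. Integrating the derivatives of $e^{k_1t}(\dot s-k_1s)$ and $e^{k_2t}(\dot\phi-k_2\phi)$ gives $\dot s\le k_1s$ and $\dot\phi\ge k_2\phi$. Thus $s\ge ce^{k_1t}$ and $\phi\le Ce^{k_2t}$ as $t\to-\infty$, so $\phi/s\to0$.

The coordinate segment from $(s,-\phi)$ to $(s,\phi)$ has length $O(s\phi)$, whereas the route through $x_0$ has length at least $cs^2$. The doubled path can be shortened, again a contradiction.

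Finally, let $a=1$ and $n=2$. Put $u(r)=\int_0^r\min\{\frac12,\sqrt{1-\rho^2}\}\,dr'$. Since $u\le r/2$,

$$
|\nabla(u\cos2\phi)|^2\le(1-\rho^2)\cos^22\phi+\sin^22\phi=w .
$$

The change of $u\cos2\phi$ along a path is therefore a lower bound for its length. Using the diameter as a path from $x_0$ to $x_2$, we obtain

$$
S_1\ge2u(r_0)>\int_0^{r_0}\sqrt{1-\rho^2}\,dr\ge S_2/2 .
$$

This completes the proof of (A)–(C).

The mechanism has a simple reading. At $m=N/4$, neighboring spots are in quadrature, and their coupling gives no phase stiffness at first order. Second neighbors are in antiphase, which is the stable arrangement in a focusing medium. Light can tunnel between them by a route shorter than the one through the intervening spot, so their coupling outweighs all second-order effects of the first neighbors. At high power the margin is $2S_1-S_2=4|x_0|\sin(\pi/N)[1-\cos(\pi/N)]$. It falls quickly with $N$, which may explain why the computations of Ref. [4] found this stabilization only for $n=2$.

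In conclusion, the rule $N/4\le m<N/2$ holds for near-critical ring vortices regardless of the depth and shape of the lattice. In deep lattices with isotropic maxima, the charges $m>N/4$ are stable at every power from the linear cutoff to collapse. The results concern linear stability, and the thresholds in depth and power are not explicit. For anisotropic maxima, including those of Bessel lattices, we have not covered the intermediate powers outside $I$. The only missing ingredient there is the one-spot inequality (6), which does not involve the charge. Statements (B) and (C) extend to any range of powers on which it holds uniformly.

---

[1] B. A. Malomed and P. G. Kevrekidis, Phys. Rev. E **64**, 026601 (2001).

[2] D. N. Neshev *et al.*, Phys. Rev. Lett. **92**, 123903 (2004); J. W. Fleischer *et al.*, *ibid.* **92**, 123904 (2004).

[3] A. Ferrando, M. Zacarés, and M. A. García-March, Phys. Rev. Lett. **95**, 043901 (2005); M. A. García-March *et al.*, arXiv:0811.0156.

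[4] Y. V. Kartashov, A. Ferrando, A. A. Egorov, and L. Torner, Phys. Rev. Lett. **95**, 123902 (2005).

[5] Y. V. Kartashov, Chaos Solitons Fractals **175**, 113919 (2023); R. Zhao, J. Chen, B. A. Malomed, and R. Yang, arXiv:2602.18703.

[6] K. J. H. Law, A. Saxena, P. G. Kevrekidis, and A. R. Bishop, arXiv:1003.2779.

[7] Yu. S. Kivshar and M. Peyrard, Phys. Rev. A **46**, 3198 (1992); A. S. Desyatnikov, M. R. Dennis, and A. Ferrando, Phys. Rev. A **83**, 063822 (2011).

[8] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 20 (2005).

[9] T.-C. Lin and J. Wei, SIAM J. Math. Anal. **40**, 365 (2008); Y. Guo and R. Seiringer, Lett. Math. Phys. **104**, 141 (2014).

[10] R. Fukuizumi and A. Sacchetti, arXiv:1104.1511.

[11] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

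[12] H. Hajaiej and L. Song, arXiv:2302.09681; see also *Strict Mass Monotonicity for the Two-Dimensional Gross-Pitaevskii Equation with Harmonic and Quartic Traps*, arXiv:2612.26125.

[13] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984); B. Simon, Ann. Math. **120**, 89 (1984).

[14] B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and N. Nadirashvili, Geom. Funct. Anal. **12**, 989 (2002).

[15] T. Kapitula, Indiana Univ. Math. J. **59**, 1245 (2010); R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014).

[16] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), Chap. XV.
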